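\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\def\E{{\bf E}}
\def\Pr{\mathbb{P}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\e{\varepsilon}
\def\one{{\bf 1}}
\def\dtv{d_{\rm TV}}
\def\pmin{\pi_{\min}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Discrete Incremental Voting:\\ When Does the Rounded Average Win?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In discrete incremental voting each vertex of an $n$-vertex graph holds an opinion in $\{1,\ldots,k\}$, and moves it one unit towards the opinion of a random neighbour. On some graphs the winning opinion is, with high probability, the initial average rounded up or down. This was known only for graphs whose second eigenvalue tends to zero.

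We prove that on every regular expander, including those of bounded degree, it holds for all initial opinions if and only if $k=o(n)$. On irregular expanders with stationary distribution $\pi$, where $\|\pi\|_2\to0$, the condition is $k\|\pi\|_2^2\to0$. Both statements cover the synchronous and the asynchronous process. For the asynchronous process we also find the threshold on tori of dimension at least three, and for fixed $k\ge3$ we give a necessary and sufficient condition on general graphs: a random walk must mix before two random walks meet.

On a graph with conductance $\Phi$, and ratio $\gamma$ of average to minimum degree, asynchronous consensus takes $O(n(k+\gamma n)/\Phi+n\log k/\Phi^2)$ expected steps. This is tight, for every $k$, on regular expanders and on the path.
\end{abstract}

\section{Introduction}

\paragraph{Background on incremental voting.}
In pull voting a vertex copies the opinion of a random neighbour, and an opinion wins with probability proportional to the total degree of its initial supporters \cite{HP}. Cooper, Radzik and Shiraga \cite{CRS} introduced a variant for opinions in $\{1,\ldots,k\}$, in which the vertex moves by one unit only. They showed that the average opinion is a martingale, so the expectation of the winning opinion $W$ is the initial average $c$. The best possible outcome is therefore that $W$ is $\floor c$ or $\ceil c$. Their main theorems establish this for the synchronous process on $K_n$ with $k=o(n/\log^2n)$, and for the asynchronous process on $G_{n,p}$ with $np\ge\log^{1+\e}n$ and $k$ fixed. They also show that it fails on the path with $k=3$.

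Two later papers study the asynchronous process on expanders. Let $\lambda$ be the second largest absolute eigenvalue of the random walk. The same authors \cite{CRS2} obtain the rounded average when $\lambda k=o(1)$, $k=o(n/\log n)$ and the minimum degree is comparable to the average degree. Berenbrink, Cooper, G\"otte, Hintze and Radzik \cite{BCGHR} obtain it on almost regular graphs when $\lambda=o(1/\log^4n)$ and $k=o(n/\log^2n)$. Both results need $\lambda\to0$, which excludes all graphs of bounded degree. The paper \cite{BCGHR} also bounds the expected number of steps to consensus by
\begin{equation}\label{old}
O\big(n(k\log(kn)+\gamma n)/\Phi^2\big),
\end{equation}
where $\Phi$ is the conductance and $\gamma$ is the ratio of average to minimum degree. It gives a lower bound of $\Omega(nk/\Phi)$ for a family of regular graphs.

\paragraph{Discrete incremental voting: The model.}
Let $G=(V,E)$ be a connected graph with $n\ge3$ vertices and $m$ edges, and let $k\ge2$. When $u$ \emph{observes} $w$, the opinion $x_u$ becomes $x_u+\sgn(x_w-x_u)$. We consider the three processes of \cite{CRS}.

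{\sc Asynchronous vertex process}: In each step a uniformly random vertex observes a uniformly random neighbour.

{\sc Asynchronous edge process}: In each step a random endpoint of a uniformly random edge observes the other endpoint.

{\sc Synchronous vertex process}: In each step all vertices observe independent uniformly random neighbours.

For the vertex processes let $P$ be the transition matrix of the simple random walk, with stationary distribution $\pi_u=d(u)/2m$. For the edge process let $P(u,w)=1/d_{\max}$ for adjacent $u,w$, with the remaining probability on the diagonal, so that $\pi_u=1/n$. Put $Q(u,w)=\pi_uP(u,w)=Q(w,u)$ and
\[
\nu=\sum_u\pi_u^2,\qquad \Phi=\min_{0<\pi(S)\le1/2}\frac{Q(S,S^c)}{\pi(S)},\qquad c=\sum_u\pi_ux_u,
\]
where $x$ is the initial state. If $G$ is \emph{almost regular}, meaning $d_{\max}/d_{\min}=O(1)$, then $\nu=\Theta(1/n)$. In general $\nu\to0$ says that no single vertex has a constant share of $\pi$.

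Let $R(c)=\floor{c+U}$, with $U$ uniform on $[0,1)$. Thus $R(c)$ is $i=\floor c$ with probability $i+1-c$, and $i+1$ otherwise. On a sequence of graphs, we say that the process \emph{rounds} if the total variation distance $\dtv(W,R(c))$ tends to zero, uniformly over initial states in $\{1,\ldots,k\}^V$.

\paragraph{Discrete incremental voting: Main results.}
Our first theorem determines the range of $k$ for which the process rounds on an expander.

\begin{theorem}\label{ThExp}{\sc Incremental voting on expanders.}\\
Let $\nu\to0$. Consider an asynchronous process with $\Phi=\Omega(1)$, or the synchronous process with $1-\lambda=\Omega(1)$.
\begin{enumerate}[(i)]
\item If $k\nu\to0$, then the process rounds.
\item If $k\nu=\Omega(1)$, then $\Pr(W\notin\{\floor c,\ceil c\})=\Omega(1)$ for some initial state.
\item If $G$ is almost regular, then the worst-case expected number of steps of the asynchronous process is $\Theta(n(n+k))$.
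\end{enumerate}
\end{theorem}

In particular, on $K_n$, on the random graphs $G_{n,p}$ of \cite{CRS}, and on cubic expanders, all three processes round if and only if $k=o(n)$. The asynchronous upper bounds are a special case of the next theorem.

\begin{theorem}\label{ThGen}{\sc Asynchronous incremental voting on general graphs.}\\
Let $\tau=k/\Phi+(\log k)/\Phi^2$.
\begin{enumerate}[(i)]
\item For every initial state, $\dtv(W,R(c))=O((\nu\tau)^{1/7})$ and $\E(W-c)^2=O(1+\nu\tau)$.
\item For every initial state, the expected number of steps to consensus is
\[
O\left(n\left(\frac k\Phi+\frac{\log k}{\Phi^2}+\frac1{\pmin\Phi}\right)\right).
\]
\item For the vertex process, the worst-case expected number of steps is $\Omega(nk/\Phi)$ on every graph, and is $\Theta(n^2k+n^3\log k)$ on the path.
\item On the torus $\mathbb Z_L^d$, with $d\ge3$ fixed and $n=L^d$, the process rounds if and only if $k=o(n^{1-1/d})$.
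\end{enumerate}
\end{theorem}

For the vertex process $1/\pmin=\gamma n$, so (ii) improves \eqref{old}. By (iii) and Theorem \ref{ThExp}(iii), none of its three terms can be omitted.

For fixed $k$ we can say exactly what separates expanders from the path. Let $P_t=e^{-t(I-P)}$. Let $p(t)$ be the probability that two independent continuous-time walks, started from $\pi$, meet by time $t$. Let $\mu(t)=\max_{S\subseteq V}\mathrm{Var}_\pi(P_t\one_S)$, which is small when a typical walk has forgotten its starting point.

\begin{theorem}\label{ThFix}{\sc A fixed number of opinions.}\\
Let $k\ge3$ be fixed and $\nu\to0$. An asynchronous process rounds if and only if there are times $t=t(n)$ with $p(t)\to0$ and $\mu(t)\to0$.
\end{theorem}

This is a weak form of the mean-field condition, relaxation time much smaller than meeting time, used for pull voting by Chen, Choi and Cox \cite{CCC}.

{\bf An example for comparison.}\; On the torus $\mathbb Z_L^2$ we have $\nu\tau=\Omega(1)$, so Theorem \ref{ThGen} does not give rounding. Here $p(n)$ is $1/n$ times the expected range of a walk run for time $2n$, so $p(n)=O(1/\log n)$ by \cite{DE}. The function $p$ is subadditive and the relaxation time is $O(n)$. Thus Theorem \ref{ThFix} applies with $t=n\sqrt{\log n}$. For fixed $k$ the process rounds in two dimensions, in contrast to the path.

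\paragraph{Notation.}
For functions on $V$ we write $\pi(g)=\sum_u\pi_ug_u$ and $\ip gh=\pi(gh)$. Also
\[
\cE(g)=\ip g{(I-P)g}=\sum_{\{u,w\}}Q(u,w)(g_u-g_w)^2,\qquad Q_t(A,B)=\ip{\one_A}{P_t\one_B}.
\]
Sums over $\{u,w\}$ are over unordered pairs, and $y_+=\max(y,0)$. Unless stated otherwise, $C$ is an absolute constant which may change from line to line. We use the bound $Q(S,S^c)\ge\Phi\pi(S)\pi(S^c)$, and Cheeger's inequality \cite{LP}, which says that the spectral gap of $P$ lies between $\Phi^2/2$ and $2\Phi$. In particular $\mu(t)\le e^{-\Phi^2t}$.

\section{Basic properties of incremental voting}\label{Basic}

Except in Section \ref{Sync} the process is asynchronous, and we run it in continuous time: $u$ observes $w$ at rate $P(u,w)$. Let $X_t$ be the state, $\cL$ the generator, and $T$ the consensus time, which is finite \cite{CRS}. Steps of the discrete process occur at rate $n$ in the vertex process, and at rate $2m/d_{\max}\le n$ in the edge process. The expected number of steps is this rate times $\E T$.

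For a state $x$ let $M(x)=\pi(x)$ and $\sigma^2(x)=\pi(x^2)-M(x)^2$, and put $M_t=M(X_t)$. For an integer $j$ let $A_j=\{u:x_u>j\}$ and $B_j=\{u:x_u<j\}$. Define
\[
a_j(x)=Q(A_j,B_j),\qquad b_j(x)=\pi(A_j)\pi(A_j^c),\qquad \rho_j(x)=\pi(\{u:x_u=j\}),
\]
\[
D(x)=\sum_ja_j(x)=\sum_{\{u,w\}}Q(u,w)(|x_u-x_w|-1)_+,\qquad q(x)=\sum_{u,w}\pi_uQ(u,w)\one_{x_u\ne x_w}\le\nu .
\]
By the symmetry of $Q$, for any $\phi:V\to\mathbb R$,
\begin{equation}\label{linear}
\cL\ip\phi x=-\sum_{\{u,w\}}Q(u,w)(\phi_u-\phi_w)\sgn(x_u-x_w).
\end{equation}

The next lemma contains the martingale property from \cite{CRS}. Edges which bypass a threshold also drive the quadratic potentials in \cite{BCGHR}.

\begin{lemma}\label{Convex}{\sc Convex functions decrease.}\;
For $f:\mathbb Z\to\mathbb R$ let $f''(j)=f(j+1)-2f(j)+f(j-1)$. Then $\cL\,\pi(f(x))=-\sum_jf''(j)a_j(x)$.
\end{lemma}
\begin{proof}
A pair with $x_u=i<l=x_w$ contributes $Q(u,w)\big(f(i+1)-f(i)+f(l-1)-f(l)\big)$, which equals $-Q(u,w)\sum_{i<j<l}f''(j)$.
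\end{proof}

Thus $M_t$ is a martingale, and $\cL M^2=q$. Taking $f(j)=j^2$, we get
\begin{equation}\label{basic}
\E(M_t-c)^2=\E\int_0^tq(X_s)\,ds\le\nu t,\qquad \cL\sigma^2=-2D-q .
\end{equation}
Hence $\E\int_t^\infty(2D+q)(X_s)\,ds\le\E\sigma^2(X_t)$, and
\begin{equation}\label{varW}
\E(W-c)^2\le\nu t+\E\sigma^2(X_t).
\end{equation}

We next give one criterion for rounding and one for its failure. The first does not require the extreme opinions to have disappeared.

\begin{lemma}\label{Round}{\sc A criterion for rounding.}\;
Let $t,\kappa>0$ and $\mu\ge0$. Suppose that for every initial state and every $j$,
\begin{equation}\label{hyp}
\E\int_0^ta_j(X_s)\,ds\ \ge\ \kappa\,\pi(A_j)\pi(B_j)-\mu,
\end{equation}
where $A_j,B_j$ refer to the initial state. If $\E\sigma^2(X_{t_0})\le v$, then for every integer $N\ge1$,
\[
\dtv(W,R(c))\le4\sqrt v\left(\frac{v/N+\mu}{\kappa}\right)^{1/4}+\sqrt{\E(M_{t_0+Nt}-c)^2}.
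\]
\end{lemma}
\begin{proof}
Let $\delta(x)=\max_j\pi(A_j)\pi(B_j)\le1/4$. We first show that, starting from $x$,
\begin{equation}\label{near}
\dtv(W,R(M(x)))\le4\delta(x)^{1/4}\sigma(x).
\end{equation}
Let $i$ be an integer median of $x$ under $\pi$. Then $\pi(A_{i+1}),\pi(B_{i-1})\le2\delta$, and one of $\pi(A_i),\pi(B_i)$ is at most $\sqrt\delta$. So for $I=[i,i+1]$ or $I=[i-1,i]$, the opinions outside $I$ have measure at most $2\delta+\sqrt\delta\le2\sqrt\delta$. A median is within $\sigma$ of the mean, so $\pi((x-i)^2)\le2\sigma^2$. By Cauchy--Schwarz, $r=\pi(\mathrm{dist}(x,I))\le2\delta^{1/4}\sigma$.

Let $W'$ be the point of $I$ nearest to $W$. Distance to $I$ is convex, so Lemma \ref{Convex} gives $\E|W-W'|\le r$. Thus $\Pr(W\ne W')\le r$ and $|\E W'-M(x)|\le r$. Now $W'$ has the law of $R(\E W')$, and $\dtv(R(y),R(y'))\le|y-y'|$. This proves \eqref{near}.

Apply \eqref{hyp} at the times $t_l=t_0+lt$, $0\le l<N$. By \eqref{basic}, $\sum_l(\kappa\E\delta(X_{t_l})-\mu)\le v$, so $\E\delta(X_{t_l})\le(v/N+\mu)/\kappa$ for some $l$. Using \eqref{near} at that time,
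\[
\dtv(W,R(c))\le4\E[\delta^{1/4}\sigma(X_{t_l})]+\E|M_{t_l}-c| .
\]
The claim follows from H\"older's inequality and \eqref{basic}.
\end{proof}

\begin{lemma}\label{Fail}{\sc A criterion for failure.}\;
Suppose that $c$ is within $o(1)$ of an integer, $\E(W-c)^2=O(1)$, and $\E(M_t-c)^2=\Omega(1)$ for some $t=O(1/\nu)$. Then $\Pr(W\notin\{\floor c,\ceil c\})=\Omega(1)$.
\end{lemma}
\begin{proof}
As $e^y-1-y\le y^2$ for $|y|\le1$, we have $\cL e^{\pm M}\le\nu e^{\pm M}$, and so $\E e^{\pm(M_t-c)}\le e^{\nu t}$. Thus $M_t-c$ has bounded fourth moment, and H\"older's inequality gives $\E|M_t-c|=\Omega(1)$. Let $i$ be the integer nearest to $c$, say $i\le c$. Then
\[
2\E(i-W)_+=\E|W-i|-(c-i)\ge\E|M_t-c|-2(c-i)=\Omega(1).
\]
By Cauchy--Schwarz, $\Pr(W<i)=\Omega(1)$.
\end{proof}

Given a state in $\{1,\ldots,k-1\}^V$, we can bring $c$ within $\max_u\pi_u\le\sqrt\nu$ of an integer by adding $1$ to the opinions of some vertices, one at a time. We call this \emph{adjusting} the state.

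\section{Comparison with a random walk}\label{Compare}

If adjacent opinions differ by at most one, then $D=0$ and no convex function has any drift, however widely the opinions are spread. This is the difficulty on sparse graphs. Our main tool overcomes it by looking ahead: time $t$ of the process gives at least half the decrease that one would get by replacing edges with random walks of duration $2t$.

\begin{lemma}\label{Key}{\sc Comparison lemma.}\;
For every initial state, every $j$ and every $t\ge0$,
\[
\E\int_0^ta_j(X_s)\,ds\ \ge\ \tfrac12Q_{2t}(A_j,B_j).
\]
\end{lemma}
\begin{proof}
For a state $x$ let $\alpha=\one_{A_j}$ and $\beta=\one_{B_j}$, and put $K_r(x)=\ip\alpha{P_r\beta}$. When $u$ observes $w$, the new values satisfy
\begin{equation}\label{copy}
\alpha_u'\ge\alpha_w(1-\beta_u),\qquad\beta_u'\ge\beta_w(1-\alpha_u).
\end{equation}
For $u\ne v$ it follows that
\[
\cL(\alpha_u\beta_v)\ge\big((P\alpha)_u(1-\beta_u)-\alpha_u\big)\beta_v+\alpha_u\big((P\beta)_v(1-\alpha_v)-\beta_v\big).
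\]
This holds for $u=v$ too, as both sides are then zero. Multiply by $\pi_uP_r(u,v)$ and sum. Since $P_r$ is self-adjoint and $0\le P_r\alpha,P_r\beta\le1$,
\[
\cL K_r\ge2\ip\alpha{(P-I)P_r\beta}-\ip{\beta\,P\alpha}{P_r\beta}-\ip{P_r\alpha}{\alpha\,P\beta}\ge2\partial_rK_r-2a_j .
\]
Therefore $\frac d{ds}\E K_{2(t-s)}(X_s)\ge-2\E a_j(X_s)$. Integrate over $[0,t]$ and use $K_0=0$.
\end{proof}

By Cauchy--Schwarz, $Q_{2t}(A,B)=\ip{P_t\one_A}{P_t\one_B}\ge\pi(A)\pi(B)-\mu(t)$. Hence
\begin{equation}\label{hypok}
\text{for every $t>0$, condition \eqref{hyp} holds with $\kappa=1/2$ and $\mu=\mu(t)$.}
\end{equation}

For shorter times we use the fact that the conductance of $P_t$ grows like $\sqrt t$. For lazy discrete walks this is due to Kwok and Lau \cite{KL}. A proof in our setting is given in Appendix \ref{AppPow}.

\begin{lemma}\label{Power}
Let $S\subseteq V$. For all $t>0$ we have $\cE(P_t\one_S)\le Q_{2t}(S,S^c)/(2t)$. For $1\le t\le\Phi^{-2}$ we have $Q_{2t}(S,S^c)\ge\frac17\Phi\sqrt t\,\pi(S)\pi(S^c)$.
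\end{lemma}

Put $H=\Phi^{-2}$. For a function $g$ of the state write $\bar g=H^{-1}\int_0^H\E g(X_s)\,ds$.

\begin{lemma}\label{Level}
For every initial state, every $j$ and every real $\ell\in[1,1/\Phi]$,
\[
\E\int_0^{2H}a_j(X_s)\,ds\ \ge\ \frac{\ell}{14}\,\bar b_j-\frac{\ell^2}2\,\bar\rho_j .
\]
\end{lemma}
\begin{proof}
Let $t=H/\ell^2\in[1,H]$. By Lemma \ref{Power}, in any state,
\[
Q_{2t}(A_j,B_j)\ge Q_{2t}(A_j,A_j^c)-\rho_j\ge b_j/(7\ell)-\rho_j .
\]
The left side of the lemma is at least $t^{-1}\int_0^H\E\int_s^{s+t}a_j(X_r)\,dr\,ds$. Apply Lemma \ref{Key} to the inner integral.
\end{proof}

\section{Analysis on general graphs: proof of Theorem \ref{ThGen}}

We first show that $\sigma^2$ falls to a constant in time $O(\tau)$. The winning opinion is then given by Lemma \ref{Round}, and a separate argument bounds the remaining time to consensus.

\subsection{Reducing the spread of the opinions}

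We use a hyperbolic cosine potential, as is common in load balancing (see e.g.\ \cite{PTW}). Let $f(y)=\cosh y-1$ and $\tilde f(y)=\sgn(y)f(y)$, so that $\tilde f$ is increasing. Let $\e=10^{-4}$, $\theta=\e\Phi$, and
\[
\Psi(x)=\min_{z\in\mathbb R}\pi\big(f(\theta x-z)\big).
\]
By Lemma \ref{Convex}, $\Psi(X_t)$ is a supermartingale. We need the following inequality, which is checked in Appendix \ref{AppIneq}. If $y^*$ is the point of $[-1,1]$ nearest to $y'$, then for all real $y$,
\begin{equation}\label{point}
f(y-y^*)\le4|\tilde f(y)-\tilde f(y')|+f(y)/e .
\end{equation}

\begin{lemma}\label{Contract}{\sc The spread becomes bounded.}\;
There is $t_0=O(\tau)$ such that $\E\Psi(X_{t_0})=O(\Phi^2)$ and $\E\sigma^2(X_{t_0})=O(1)$ for every initial state in $\{1,\ldots,k\}^V$.
\end{lemma}
\begin{proof}
Write $\Psi_0=\Psi(X_0)$ and $\Psi_1=\E\Psi(X_{2H})$. We claim that
\begin{equation}\label{step}
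\Psi_1\le(1-10^{-8})\Psi_0+C\Phi^2 .
\end{equation}
Fix $z$ attaining the minimum for $X_0$, and put $y_j=\theta j-z$ and
\[
\Xi(x)=\sum_j\big(\tilde f(y_{j+1})-\tilde f(y_j)\big)b_j(x)=\frac12\sum_{u,w}\pi_u\pi_w\big|\tilde f(\theta x_u-z)-\tilde f(\theta x_w-z)\big| .
\]
The second difference of $j\mapsto f(y_j)$ is at least $\theta^2\cosh y_j$. Let $J=\{j:|y_j|\ge\Phi\}$ and $m_j=\min(|y_j|,1)$. For $j\in J$ apply Lemma \ref{Level} with $\ell=m_j/\Phi$. By Lemma \ref{Convex},
\begin{equation}\label{drop}
\Psi_0-\Psi_1\ \ge\ \frac\e{14}\sum_{j\in J}\theta m_j\cosh(y_j)\,\bar b_j-\frac{\e^2}2\sum_{j\in J}m_j^2\cosh(y_j)\,\bar\rho_j .
\end{equation}
We have $m_j^2\cosh y_j\le4f(y_j)$, and $\E\pi(f(\theta X_s-z))\le\Psi_0$ for all $s$. So the second sum is at most $4\Psi_0$. For $j\in J$ we have $\theta\le m_j$, and thus
\[
\tilde f(y_{j+1})-\tilde f(y_j)\le\theta\sinh(|y_j|+\theta)\le3\theta m_j\cosh y_j .
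\]
The terms with $j\notin J$ contribute at most $2f(2\Phi)=O(\Phi^2)$ to $\Xi$. Hence \eqref{drop} gives
\begin{equation}\label{drop2}
\Psi_0-\Psi_1\ge\frac\e{42}\,\bar\Xi-2\e^2\Psi_0-C\Phi^2 .
\end{equation}

Now use \eqref{point} with $y=\theta x_u-z$ and $y'=\theta x_w-z$, and average over $u$ and $w$. For each $w$, the number $z+y^*$ is a candidate in the minimum defining $\Psi$. So in any state,
\[
\Psi(x)\le8\,\Xi(x)+\pi(f(\theta x-z))/e .
\]
Averaging over time gives $\Psi_1\le\bar\Psi\le8\bar\Xi+\Psi_0/e$. Thus either $\Psi_1\le\Psi_0/2$, or $\bar\Xi\ge\Psi_0/64$. In the second case \eqref{step} follows from \eqref{drop2}, since $\e/2688-2\e^2>10^{-8}$.

Initially $\Psi\le f(\theta k)\le\theta^2k^2e^{\theta k}$. After $O(\theta k+\log k)$ applications of \eqref{step}, which take time $O(\tau)$, we have $\E\Psi=O(\Phi^2)$. Finally, $\Psi\ge\theta^2\sigma^2/2$.
\end{proof}

\subsection{The winning opinion}

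The bound on $\E(W-c)^2$ in Theorem \ref{ThGen}(i) follows from \eqref{varW} and Lemma \ref{Contract}. For the other bound we may assume $\nu\tau<1/2$. Let $N=\ceil{(\nu\tau)^{-4/7}}$ and $t=\Phi^{-2}\log N$, so that $\mu(t)\le1/N$. By \eqref{hypok}, \eqref{basic} and Lemmas \ref{Round} and \ref{Contract},
\[
\dtv(W,R(c))=O\big(N^{-1/4}+\sqrt{\nu\tau N\log N}\big)=O((\nu\tau)^{1/7}).
\]

\subsection{The time to consensus}

Theorem \ref{ThGen}(ii) follows by applying the next lemma at the time $t_0$ of Lemma \ref{Contract}. For two opinions, bounds of this form were proved in \cite{BGKM,CR}, and the idea of a square-root potential comes from \cite{BGKM}.

\begin{lemma}\label{Final}
From any state $x$, we have $\E T\le32\,\sigma(x)/(\pmin\Phi)$.
\end{lemma}
\begin{proof}
By optional stopping it is enough to show that $\cL\sigma\le-\pmin\Phi/32$ when $\sigma>0$. Let $\Gamma$ be the sum, over all transitions, of the rate times the squared change in $\sigma$. Then $\cL\sigma^2=2\sigma\cL\sigma+\Gamma$, so $-2\sigma\cL\sigma=2D+q+\Gamma$. Put $z_j=|j+\frac12-M|$ and $\omega_j=1+z_j/\sigma$. We claim that each pair with $x_u<x_w$ contributes at least
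\begin{equation}\label{edge}
\tfrac12\pmin Q(u,w)\sum_{x_u\le j<x_w}\omega_j
\end{equation}
to $2D+q+\Gamma$.

If $x_w-x_u\ge2$, the contribution to $2D$ is at least $(x_w-x_u)Q(u,w)$. This suffices, since $z_j\le\max_v|x_v-M|\le\sigma/\sqrt{\pmin}$, and so $\omega_j\le2/\pmin$.

Now let $x_u=j$ and $x_w=j+1$. By symmetry assume $M\le j+\frac12$. When $w$ observes $u$, the value of $\sigma^2$ falls by $\pi_w(2z_j+\pi_w)$, so $\sigma$ falls by at least $\pi_wz_j/\sigma$. The pair thus contributes at least $\pmin Q(u,w)(2+z_j^2/\sigma^2)\ge\pmin Q(u,w)\omega_j$ to $q+\Gamma$. This proves the claim.

Opinions are integers, so $\sigma^2+z_j^2=\pi((x-j-\frac12)^2)\ge\frac14$. Hence
\[
\sigma\omega_j=\sigma+z_j\ge\tfrac12(z_j+\tfrac12)\ge\tfrac12\int_j^{j+1}|y-M|\,dy,
\]
and any $g$ consecutive values of $\omega_j$ sum to at least $g^2/(8\sigma)$. Summing \eqref{edge},
\[
-2\sigma\cL\sigma\ge\frac{\pmin}2\sum_j\omega_jQ(A_j,A_j^c)\ge\frac{\pmin\Phi}2\sum_j\omega_jb_j\ge\frac{\pmin\Phi}{16\sigma}\sum_{u,w}\pi_u\pi_w(x_w-x_u)_+^2 .
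\]
The last sum equals $\sigma^2$.
\end{proof}

\subsection{Lower bounds}\label{Lower}

\paragraph{Any graph.} We extend the argument given in \cite{BCGHR} for balanced cuts. Let $S$ attain $\Phi$, and start with $k$ on $S$ and $1$ elsewhere. Put $\phi=\one_S/\pi(S)-\one_{S^c}/\pi(S^c)$. Then $\ip\phi{X_t}$ starts at $k-1$ and ends at $0$. By \eqref{linear} its drift is at most $2\Phi$ in absolute value, so $\E T\ge(k-1)/(2\Phi)$.

\paragraph{The path.} Here $\Phi$ and $\pmin$ are $\Theta(1/n)$. To complete (iii) we need $\E T=\Omega(n^2\log k)$ for some initial state. The second eigenfunction $\phi$ of $P$ is a cosine. We take it increasing with $\max|\phi|=1$, so that $\pi(\phi_+)=\Theta(1)$. Its eigenvalue is $1-\xi$, where $\xi=\Theta(n^{-2})$.

Start with $k$ where $\phi>0$ and $1$ elsewhere. As noted in \cite{CRS}, the opinions remain ordered along the path. Let $Y_t=\ip\phi{X_t}$, so that $Y_0=\Omega(k)$ and $Y_T=0$. By \eqref{linear} and the ordering,
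\[
\cL\ip\phi x\ge-\ip\phi{(I-P)x}=-\xi\ip\phi x .
\]
At most $k-1$ edges join different opinions, so the quadratic variation of $Y$ grows at rate $O(k\xi)$. Hence $e^{\xi t}Y_t\ge Y_0+Z_t$, where $Z$ is a martingale with $Z_0=0$ and $\E Z_t^2=O(ke^{2\xi t})$. For $t=(\log k)/(4\xi)$, Chebyshev's inequality gives $\Pr(T\le t)=O(k^{-1/2})$. This settles all $k$ above some constant. For bounded $k$, use $\Pr(T>t)\ge\E Y_t/k=\Omega(e^{-\xi t})$.

\paragraph{The torus.} Here $\Phi=\Theta(1/L)$ and $\nu=1/n$. If $k=o(n/L)$, then $\nu\tau\to0$ because $d\ge3$, and the process rounds. Otherwise, passing to a subsequence and decreasing $k$, we may assume that $k=\Theta(n/L)$. Then $\nu\tau=O(1)$.

Let $\phi_u$ be $\min(u_1,L-u_1)$ minus its mean, where $u_1$ is the first coordinate of $u$. Take the state with $k-1$ where $\phi>0$ and $1$ elsewhere, and adjust it. Then $\ip\phi{X_0}=\Omega(kL)$, whereas $\E|\ip\phi{X_{t_0}}|\le L\,\E\sigma(X_{t_0})=O(L)$ by Lemma \ref{Contract}. By \eqref{linear}, $|\cL\ip\phi x|\le nq(x)/2$. So \eqref{basic} gives $\E(M_{t_0}-c)^2=\Omega(kL/n)=\Omega(1)$, and Lemma \ref{Fail} applies. This proves (iv).

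\section{Incremental voting on expanders: proof of Theorem \ref{ThExp}}

\subsection{The asynchronous processes}\label{Async}

Here $\tau=O(k)$, so (i) and the upper bound in (iii) follow from Theorem \ref{ThGen}. Section \ref{Lower} gives a state with $\E T=\Omega(k)$. For a state with opinions $1,2$ and $c\in[5/4,7/4]$, \eqref{basic} gives $3/16\le\E(W-c)^2\le\nu\E T$. This proves (iii).

For (ii) we may decrease $k$ so that $k=\Theta(1/\nu)$. Then $k\to\infty$, and $\E(W-c)^2=O(1)$ by \eqref{varW} and Lemma \ref{Contract}. Give each vertex one of the opinions $1$, $\floor{k/2}$, $k-1$, independently and uniformly, and call it low, middle or high accordingly. As $1-P(u,u)\ge\Phi$ for every $u$, the expectation of $q$ is at least $\frac23\Phi\nu$. Fix a state attaining this bound, and adjust it.

Vertices in different classes start at least $k/3$ apart. Let $t=\floor{k/20}$. By time $t$, two given vertices make at most $k/10$ moves in expectation. So two vertices in different classes still disagree at any time $s\le t$ with probability at least $1/2$. By \eqref{basic}, $\E(M_t-c)^2\ge\Phi\nu t/3=\Omega(1)$, and Lemma \ref{Fail} applies.

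\subsection{The synchronous process}\label{Sync}

Constants here depend on the lower bound on $1-\lambda$. Note that $\Phi\ge(1-\lambda)/2$. Time is now an integer, $\int_0^t$ is a sum over $0\le s<t$, and $\cL$ is the expected change in one step. Redefine $q(x)=\sum_u\pi_u^2\,\mathrm{Var}(\Delta_u)\le\nu$, where $\Delta_u$ is the change at $u$ in one step.

Then Lemma \ref{Convex}, \eqref{basic}, \eqref{varW} and Lemma \ref{Round} hold with the same proofs. So does Lemma \ref{Fail}, where the bound $\E e^{\pm(M_t-c)}\le e^{\nu t}$ now comes from Hoeffding's lemma.

Lemma \ref{Contract} also holds, with $t_0=O(k)$. To see this, take $H=\ceil{\Phi^{-2}}$ and $J=\{j:|y_j|\ge1\}$. The proof then uses Lemma \ref{Level} only for $\ell=1/\Phi$, and that case follows directly from $a_j\ge(\Phi b_j-\rho_j)_+$. The terms with $j\notin J$ contribute $O(1)=O(\Phi^2)$ to $\Xi$.

It remains to replace Lemma \ref{Key}.

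\begin{lemma}\label{SyncKey}
Let $r\ge1$ be an integer with $\nu(r+1)\le1/8$. Then \eqref{hyp} holds for the synchronous process with $t=2r+1$, $\kappa=\Phi/4$ and $\mu=\lambda^r+r(\nu+\lambda^{2r})$.
\end{lemma}
\begin{proof}
Start two independent discrete walks at a pair of vertices drawn from $Q$. Let $R_s(u,v)$ be the probability that after $s$ steps they are at $(u,v)$ and have never coincided. Then $R_0=Q$, and $R_s$ vanishes on the diagonal and has marginals at most $\pi$. For $u\ne v$ the updates are independent, so \eqref{copy} gives
\[
\E[\alpha_u'\beta_v']\ge(P\alpha)_u(P\beta)_v-\beta_u(P\alpha)_u-\alpha_v(P\beta)_v .
\]
Summing against $R_s$ gives $\E R_s(A_j',B_j')\ge R_{s+1}(A_j,B_j)-2a_j$. By iteration,
\begin{equation}\label{syncsum}
2\sum_{s=0}^{2r}\E a_j(X_s)\ge R_{2r}(A_j,B_j).
\end{equation}

To bound the total mass of $R_r$, run the process from independent uniform opinions in $\{0,1\}$. This is pull voting. Tracing the opinions back along coalescing walks shows that $\E Q(A_0,A_0^c)=R_r(V,V)/4$ at step $r$. This expectation is also at least
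\[
\Phi\,\E[M_r(1-M_r)]\ge\Phi\big(\tfrac14-\nu(r+1)\big)\ge\Phi/8 .
\]
So $R_r(V,V)\ge\Phi/2$.

The two walks coincide at step $s$ with probability $\sum_u\pi_uP^{2s+1}(u,u)\le\nu+\lambda^{2s+1}$. Also $\pi(|P^r\one_A-\pi(A)|)\le\lambda^r$ for any set $A$. Hence
\begin{align*}
R_{2r}(A,B)&\ge\sum_{u,v}R_r(u,v)P^r(u,A)P^r(v,B)-r(\nu+\lambda^{2r})\\
&\ge\tfrac12\Phi\pi(A)\pi(B)-2\lambda^r-r(\nu+\lambda^{2r}).
\end{align*}
Together with \eqref{syncsum} this proves the lemma.
\end{proof}

For (i), apply Lemma \ref{Round} with $t_0=O(k)$, $v=O(1)$, and the parameters of Lemma \ref{SyncKey}. Let $n\to\infty$, and then $r,N\to\infty$.

For (ii), use the random state of Section \ref{Async}. The expectation of
\[
\sum_{u\text{ middle}}\pi_u^2\,P(u,\text{low})\,P(u,\text{high})
\]
is $\frac1{27}\sum_u\pi_u^2(1-1/d(u))$. This is at least $\nu/108$, since the leaves attached to a vertex $w$ contribute at most $\pi_w^2$ to $\nu$. Fix a state attaining this bound, and adjust it. The three classes stay strictly ordered for $t=\floor{k/20}$ steps. During this time $\mathrm{Var}(\Delta_u)\ge4P(u,\text{low})P(u,\text{high})$ for each middle vertex $u$. Thus $\E(M_t-c)^2=\Omega(\nu t)=\Omega(1)$, and Lemma \ref{Fail} completes the proof.

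\section{A fixed number of opinions: proof of Theorem \ref{ThFix}}

The bound $\nu t$ in \eqref{basic} is too weak when walks meet slowly, so we first replace it. Let $h_t(u,v)$ be the probability that independent walks from $u$ and $v$ meet by time $t$. Put
\[
p_t(u)=\sum_v\pi_vh_t(u,v),\qquad F_t(x)=\sum_{u,v}\pi_u\pi_vh_t(u,v)\one_{x_u\ne x_v}\le p(t).
\]
The function $p$ is continuous and increases from $\nu$ to $1$. By stationarity it is subadditive.

\begin{lemma}\label{Meet}{\sc Fluctuation of the average.}\;
For every initial state,
\[
\big|2\E(M_t-M_0)^2-F_t(X_0)\big|\le4\sqrt{p(t)}\;\E\int_0^tD(X_s)\,ds .
\]
\end{lemma}
\begin{proof}
Start coalescing walks from all vertices, and partition $V$ according to which walks have coalesced by time $r$. Then $p_r(u)$ is the expected measure of the class of $u$, and $p(r)$ is the expected sum of the squared measures of the classes. Hence $p_r(u)\le\sqrt{p(r)}$.

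Let $\cL_0$ be the generator of pull voting, and let $\Lambda$ be the generator of two independent walks, which is self-adjoint with respect to $\pi\otimes\pi$. Put $g(u,v)=\one_{x_u\ne x_v}$. Off the diagonal, $\cL_0g=\Lambda g$ and $\Lambda h_r=\partial_rh_r$. On the diagonal, $g=0$ and $h_r=1$. Therefore
\[
\cL_0F_r=\sum_{u,v}\pi_u\pi_vh_r(u,v)\Lambda g(u,v)-\sum_u\pi_u^2\Lambda g(u,u)=\partial_rF_r-2q .
\]
The two processes differ only when $u$ observes a vertex $w$ with $|x_u-x_w|\ge2$. Changing $x_u$ changes $F_r$ by at most $2\pi_up_r(u)$. So $|\cL F_r-\cL_0F_r|\le4\sqrt{p(r)}\,D$. Now integrate $\frac d{ds}\E F_{t-s}(X_s)$ over $[0,t]$, using $F_0=0$ and \eqref{basic}.
\end{proof}

\subsection{The condition is sufficient}

Suppose that $p(t),\mu(t)\to0$. By \eqref{basic}, $\E\int_0^\infty D(X_s)\,ds\le k^2$. For fixed $N$ we have $p(Nt)\le Np(t)\to0$, so Lemma \ref{Meet} gives $\E(M_{Nt}-c)^2\to0$. Apply Lemma \ref{Round} with \eqref{hypok}, $t_0=0$ and $v=k^2$. Let $n\to\infty$, and then $N\to\infty$.

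\subsection{The condition is necessary}

Suppose that the condition fails. Along a subsequence there is then a constant $\e>0$ with $\max(p(t),\mu(t))\ge\e$ for all $t$. In this subsection $C$ depends only on $\e$. We construct a state with opinions $-1,0,1$ in which the average fluctuates before the opinions $\pm1$ can cancel.

Choose $t$ with $p(t)=\e/2$. As $\mu(t)\ge\e$, some $\phi=P_t\one_S$ has variance at least $\e$. We have $0\le\phi\le1$, and $\cE(\phi)\le1/t$ by Lemma \ref{Power}. Both $(\phi-\pi(\phi))_+$ and $(\pi(\phi)-\phi)_+$ have mean at least $\e/2$. So each of the sets $\{\phi\ge\pi(\phi)+\e/4\}$ and $\{\phi\le\pi(\phi)-\e/4\}$ has measure at least $\e/4$.

Let $\delta<\e/2$ be a small positive constant, and choose $s$ with $p(s)=\delta$. Subadditivity gives $\e/2\le2\delta t/s$, so $s/t\le C\delta$. One of the two open intervals of length $\e/4$ with endpoint $\pi(\phi)$, call it $(l,l')$, satisfies
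\[
\sum_{u:\ \phi_u\in(l,l')}\pi_up_s(u)\le\delta/2 .
\]
Let $S_-=\{\phi\le l\}$ and $S_+=\{\phi\ge l'\}$. Independently, give each vertex of $S_\pm$ the opinion $\pm1$ with probability $\e/(8\pi(S_\pm))\in[\e/8,1/2]$. All other opinions are $0$. Expectations below include this random choice.

We have $\E M_0=0$ and $\E M_0^2\le\nu$. A vertex of $S_+\cup S_-$ disagrees with any other given vertex with probability at least $\e/8$, so
\begin{equation}\label{Flow}
\E F_s(X_0)\ge\frac\e8\Big(\frac\delta2-\nu\Big).
\end{equation}

We next bound $I=\E\int_0^sD(X_r)\,dr$. Let $\chi$ be the function of $\phi$ which is $-1$ below the middle third of $(l,l')$, is $+1$ above it, and is linear on it. Then $\cE(\chi)\le C/t$. Lemma \ref{Convex}, applied to the absolute value, gives
\[
2I=\E\pi(|X_0|)-\E\pi(|X_s|)\le\E\ip\chi{X_0}-\E\ip\chi{X_s}.
\]
For a state with opinions in $\{-1,0,1\}$ and any $\psi$, \eqref{linear} and Cauchy--Schwarz give
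\[
\big|\cL\ip\psi x-\ip{(P-I)\psi}x\big|\le\sqrt{\cE(\psi)D(x)} .
\]
Use this at time $r$ with $\psi=P_{s-r}\chi$, for which $\cE(\psi)\le\cE(\chi)$. Integrating over $r$,
\[
\big|\E\ip\chi{X_s}-\E\ip{P_s\chi}{X_0}\big|\le\sqrt{s\,\cE(\chi)\,I}\le\sqrt{C\delta I}.
\]
Let $(U_r)$ be a stationary walk. As $X_0$ is supported on $S_+\cup S_-$, and $\E(\phi(U_0)-\phi(U_s))^2\le2s\,\cE(\phi)$,
\[
\ip{\chi-P_s\chi}{X_0}\le2\,\Pr\big(|\phi(U_0)-\phi(U_s)|\ge\e/12\big)\le C\delta .
\]
Together these give $2I\le C\delta+\sqrt{C\delta I}$, and hence $I\le C\delta$.

By \eqref{Flow} and Lemma \ref{Meet},
\[
2\E(M_s-M_0)^2\ge\e\delta/16-C\delta^{3/2}-o(1),
\]
which is $\Omega(1)$ once $\delta$ is fixed small enough. As $|M_s-M_0|\le2$, we get $\E|M_s-M_0|=\Omega(1)$. Therefore
\[
\E(|W|-|M_0|)\ge\E|M_s-M_0|-2\E|M_0|=\Omega(1).
\]
So some fixed initial state, say with $c\ge0$, has $2\Pr(W=-1)=\E|W|-c=\Omega(1)$. Since $-1\notin\{\floor c,\ceil c\}$, the process does not round.

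\section{Concluding comments}

We have found the exact condition for rounding on expanders and on tori of dimension at least three for all $k$, and on general graphs for fixed $k$. We do not have an exact condition for general graphs and growing $k$. The two-dimensional torus is the natural next case. We have not tried to optimise the exponent $1/7$ in Theorem \ref{ThGen}.

The time bound in Theorem \ref{ThGen}(ii) is attained by expanders and by the path, but not by every graph. It would be interesting to know whether $1/(\pmin\Phi)$ can be replaced by the consensus time of two-opinion pull voting. For the synchronous process we have considered only the winning opinion, and only on expanders.

\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{Power}}\label{AppPow}

Let $g=P_t\one_S$ and $K=Q_{2t}(S,S^c)=\pi(g(1-g))$. Expand $\one_S$ in orthonormal eigenfunctions of $I-P$, with eigenvalues $\xi_i\ge0$ and coefficients $c_i$. As $ye^{-y}\le1-e^{-y}$,
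\[
2t\,\cE(g)=\sum_ic_i^2\,2t\xi_ie^{-2t\xi_i}\le\sum_ic_i^2(1-e^{-2t\xi_i})=K .
\]
This is the first claim. For $t\ge1$ it also gives
\[
\sum_{u,w}Q(u,w)g_u(1-g_w)=K+\cE(g)\le2K .
\]

Let $h(y)=3y^2-2y^3$, so that $h'(y)=6y(1-y)$. For $0\le z\le y\le1$,
\[
(y-z)^2\le h(y)-h(z)\le6(y-z)\,y(1-z).
\]
Apply the bound $Q(A,A^c)\ge\Phi\pi(A)\pi(A^c)$ to the level sets of $h(g)$, and then use Cauchy--Schwarz:
\begin{align*}
\Phi\,\mathrm{Var}_\pi(g)&\le\Phi\sum_{u,w}\pi_u\pi_w\big(h(g_u)-h(g_w)\big)_+\le\sum_{u,w}Q(u,w)\big(h(g_u)-h(g_w)\big)_+\\
&\le6\sqrt{\cE(g)}\,\sqrt{2K}\le6K/\sqrt t .
\end{align*}
Since $\mathrm{Var}_\pi(g)=\pi(S)\pi(S^c)-K$ and $\Phi\sqrt t\le1$, we obtain $7K\ge\Phi\sqrt t\,\pi(S)\pi(S^c)$. \qed

\section{Proof of inequality (\ref{point})}\label{AppIneq}

By symmetry assume $y'\ge0$. Suppose first that $y'\le1$, so $y^*=y'$. If $y\ge0$, then $f(y-y')\le|f(y)-f(y')|$, because $f$ is even and is superadditive on $[0,\infty)$. If $y<0$, then as $f(y')\le1$,
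\[
f(y-y')\le f(y-y')+f(y+y')=2f(y)+2f(y')+2f(y)f(y')\le4|\tilde f(y)-\tilde f(y')| .
\]
Now suppose that $y'>1$, so $y^*=1$. If $y\le1$, the previous case gives
\[
f(y-1)\le4|\tilde f(y)-\tilde f(1)|\le4|\tilde f(y)-\tilde f(y')| .
\]
If $y>1$, then $f(y-1)=2\sinh^2\frac{y-1}2\le\frac2e\sinh^2\frac y2=f(y)/e$. \qed

\end{document}
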